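\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ch}{\operatorname{ch}}

\title[Mordell--Lang for monotone triangular maps]{Uniform dynamical Mordell--Lang for monotone triangular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the dynamical Mordell--Lang conjecture, in every dimension, for real orbits of triangular maps which are monotone on the fibres. The number of exceptional returns is bounded by a polynomial in the degrees, independently of the coefficients and of the starting point.
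\end{abstract}

\maketitle

\section{Introduction and main result}

The dynamical Mordell--Lang conjecture \cite{GT} predicts that, in characteristic zero, the times at which an orbit of an algebraic map meets a subvariety form a finite union of points and arithmetic progressions. It is known for \'etale maps \cite{BGT10}, for endomorphisms of the affine plane \cite{X17,X23} and for linear skew products over a map of the line of degree at least two \cite{GX}; for recent progress see \cite{XYZ,YZ,Zh,Hu}. Bounds for the number of returns are rarer. They exist for linear recurrences \cite{Sch} and for some monomial maps \cite{OS}. Bell, Ghioca and Satriano \cite{BGS} conjectured that, for a given orbit, the bound is uniform over the fibres of a morphism, and proved this for \'etale maps. Here we settle both conjectures for real orbits of triangular maps with monotone fibres. The dimension is arbitrary, and the maps may ramify or contract hypersurfaces.

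Consider a real \emph{triangular map}
\begin{equation}\label{map}
F=(f_1,\dots,f_k),\qquad f_j=\frac{A_j}{B_j},\qquad A_j,B_j\in\R[x_1,\dots,x_j].
\end{equation}
An \emph{orbit} is a finite or infinite sequence $x(0),x(1),\dots$ of points of $\R^k$ at which no $B_j$ vanishes, with $x(n+1)=F(x(n))$. We say that a set is \emph{described by} polynomials $Q_1,\dots,Q_s$ if membership in it depends only on their signs.

A \emph{monotone system of complexity $d\ge1$} consists of a map \eqref{map} and of sets $\Omega_j\subset\{B_j\ne0\}\subset\R^j$ with the following properties.
\begin{enumerate}
\item[(i)] The polynomials $A_j,B_j$ have degree at most $d$, and $\Omega_j$ is described by at most $kd$ polynomials of degree at most $d$.
\item[(ii)] For each $b\in\R^{j-1}$ the function $y\mapsto f_j(b,y)$ is nondecreasing or nonincreasing on the fibre $\{y:(b,y)\in\Omega_j\}$. The direction may depend on $b$.
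\end{enumerate}
An orbit is \emph{admissible} if $(x_1(n),\dots,x_j(n))\in\Omega_j$ for all $j$ and $n$.

\begin{example}
The map
\[
F(x,y,z)=\big(x+1,\ (x+\alpha)y+\beta,\ z^3-xy\big),\qquad \alpha,\beta\in\R,
\]
is a monotone system with $\Omega_j=\R^j$, so all its real orbits are admissible. It contracts the plane $x=-\alpha$ and ramifies along $z=0$. The second fibre map reverses orientation as long as $x<-\alpha$, which can last arbitrarily long. Thus the asymptotics of an orbit as $n\to\infty$ give no bound uniform in $\alpha$.
\end{example}

Below, $D\ge1$ is an integer and $C$ is an absolute constant, which we enlarge finitely many times.

\begin{theorem}\label{main}
Let $x(n)$ be an infinite admissible orbit of a monotone system of complexity $d$ in $\R^k$, and let $V\subset\C^k$ be defined by polynomials of degree at most $D$. Then $\{n\ge0:x(n)\in V\}$ is the union of at most $(2dD)^{C^k}$ points and at most $2^k$ infinite arithmetic progressions of difference $2^k$.
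\end{theorem}

In particular a finite return set has at most $(2dD)^{C^k}$ elements. The fibres of a morphism are cut out by equations of bounded degree, so this contains the conjecture of \cite{BGS} for these orbits. Theorem~\ref{main} is deduced from a bound for sign changes.

\begin{theorem}\label{signs}
Let $x(n)$ be a finite or infinite admissible orbit of such a system, and let $X\subset\R^k$ be described by $s$ polynomials of degree at most $D$. Then there are at most $s\,(2dD)^{C^k}$ indices $n$ for which exactly one of the points $x(n)$, $x(n+2^k)$ lies in $X$.
\end{theorem}

\begin{corollary}\label{classes}
Let $x(n)$ be an infinite real orbit of a map \eqref{map} with $\deg A_j,\deg B_j\le d$. The conclusion of Theorem~\ref{main} holds in each of the following cases.
\begin{enumerate}
\item[(a)] Each $B_j$ is independent of $x_j$, and each $A_j$ has degree at most one in $x_j$.
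\item[(b)] The map $F$ is polynomial with nonnegative coefficients, and $x(0)$ has nonnegative coordinates.
\end{enumerate}
It holds with $2^{k+1}$ in place of $2^k$ in the following case.
\begin{enumerate}
\item[(c)] The map $F$ is polynomial, and for each $j$ either $f_j$ has degree at most one in $x_j$, or $f_j\in\Z[x_j]$ and $x_j(0)\in\Z$.
\end{enumerate}
\end{corollary}

Case (a) includes all real nested sums and products of rational functions. Case (c) includes all integer orbits of all split polynomial maps $(f_1(x_1),\dots,f_k(x_k))$ over $\Z$. Without any monotonicity we obtain a criterion.

\begin{corollary}\label{itinerary}
Let $x(n)$ be an infinite real orbit of any map \eqref{map}. Put $\partial_j=\partial/\partial x_j$ and $J_j=B_j\partial_jA_j-A_j\partial_jB_j$. The set of returns to every semialgebraic set is eventually periodic if and only if the signs along the orbit of the finitely many polynomials
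\begin{equation}\label{test}
\partial_j^iB_j,\quad \partial_j^iJ_j\qquad(1\le j\le k,\ i\ge0)
\end{equation}
are eventually periodic. In this case the dynamical Mordell--Lang conjecture holds for this orbit and every subvariety of $\C^k$.
\end{corollary}

\begin{remark}
The closest earlier results concern the behaviour of one orbit as $n\to\infty$. Scanlon \cite{Sc} uses o-minimal interpolation for real analytic maps near a fixed point where they can be linearized or made monomial. For split maps the finiteness in (c), though not the bound, can be obtained in this way. Boshernitzan \cite{Bo} studied difference equations over ordered fields of germs of sequences. Comparing a solution with the roots of a polynomial, to show that a sign eventually stabilizes, is an idea from that theory and from the theory of Hardy fields. The new point here is a comparison which is valid at every time and can be counted.

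The two conjectures remain open in general. We prove nothing about orbits which are not real, or along which the signs of \eqref{test} are not eventually periodic.
\end{remark}

The proof follows Khovanskii's scheme for Pfaffian chains \cite{Kh}, in which the unknown functions are removed one at a time by a Rolle theorem. The obstacle is that an orbit is not a curve, and an interpolating curve may cross $X$ between integer times. We therefore do not interpolate. We write $X$ in terms of sets whose fibres are half-lines. A half-line and its image under an increasing map can be compared by inclusion, and the result of the comparison depends only on the lower coordinates. It plays the role of the sign of the derivative in Rolle's theorem, see Proposition~\ref{rolle}.

This bounds the number of blocks of returns to $V$, but not their lengths. To show that a long block never ends we descend through irreducible subvarieties of $V$, using Theorem~\ref{signs} at each step to keep a long block inside a single component.

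\section{A Rolle lemma for the shift}

This section uses only triangularity and property (ii). Fix a finite admissible orbit. For $X\subset\R^l$, $0\le l\le k$, and $q\ge1$, let $\ch_q(X)$ be the number of $n$ such that $n$ and $n+q$ are indices of the orbit and exactly one of the points
\[
(x_1(n),\dots,x_l(n)),\qquad (x_1(n+q),\dots,x_l(n+q))
\]
lies in $X$. If $X$ agrees along the orbit with a Boolean combination of sets $X_i$, then
\begin{equation}\label{boole}
\ch_q(X)\le\sum_i\ch_q(X_i).
\end{equation}
A change between $n$ and $n+2q$ forces a change between $n$ and $n+q$ or between $n+q$ and $n+2q$. Hence
\begin{equation}\label{double}
\ch_{2q}(X)\le2\ch_q(X).
\end{equation}

Fix a level $1\le j\le k$, and put $q=2^j$, $p=2^{j-1}$. We write points of $\R^j$ as $(b,y)\in\R^{j-1}\times\R$, and the first $j$ coordinates of $x(n)$ as $(b(n),y(n))$. Let $\Phi=(f_1,\dots,f_j)$, and let $\Omega\subset\R^j$ be the set of points whose first $l$ coordinates lie in $\Omega_l$ for all $l\le j$. Put
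\begin{align*}
\Lambda&=\{x\in\R^j:\ x,\Phi(x),\dots,\Phi^{q-1}(x)\text{ are defined and lie in }\Omega\},\\
O&=\{b:\ \exists\,y<y',\ \ (b,y),(b,y')\in\Omega_j,\ \ f_j(b,y)>f_j(b,y')\}.
\end{align*}
Thus $f_j(b,\cdot)$ is nonincreasing on the fibre of $\Omega_j$ if $b\in O$, and nondecreasing otherwise.

Call $Y\subset\R^j$ a \emph{lower set} if $(b,y)\in Y$ and $y'<y$ imply $(b,y')\in Y$. To such a set we attach the set of base points over which it can be left:
\[
E=\{b\in\R^{j-1}:\ \exists\,y,\ \ (b,y)\in\Lambda\cap Y,\ \ \Phi^q(b,y)\notin Y\}.
\]

\begin{proposition}\label{rolle}
For every lower set $Y\subset\R^j$,
\[
\ch_q(Y)\le q+2\ch_p(E)+q\ch_p(O).
\]
\end{proposition}

\begin{proof}
We consider only those $n$ for which $n+q$ is an index of the orbit, so that $(b(n),y(n))\in\Lambda$. By triangularity, on the fibre of $\Lambda$ over $b(n)$ we have
\[
\Phi^q(b(n),y)=(b(n+q),g_n(y)),
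\]
where $g_n$ is the composition of the monotone maps $f_j(b(n+i),\cdot)$, $0\le i<q$.

Call $n$ \emph{good} if, for each $0\le i<p$, the points $b(n+i)$ and $b(n+i+p)$ are both in $O$ or both outside $O$. Then an even number of the points $b(n),\dots,b(n+q-1)$ lie in $O$, so $g_n$ is nondecreasing. At most $p\ch_p(O)$ indices are not good.

Call $n$ an \emph{exit} if $(b(n),y(n))\in Y$ and $(b(n+q),y(n+q))\notin Y$, and an \emph{entrance} in the opposite situation. If $n$ is an exit, then $b(n)\in E$, with witness $y(n)$.

If $n$ is a good entrance, then $b(n)\notin E$. Indeed, let $(b(n),y)\in\Lambda\cap Y$. Since $Y$ is a lower set not containing $(b(n),y(n))$, we have $y<y(n)$. Hence $g_n(y)\le g_n(y(n))=y(n+q)$. Since $Y$ contains $(b(n+q),y(n+q))$, it contains $\Phi^q(b(n),y)$.

Let $n_1<\dots<n_r$ be the exits and entrances in one residue class modulo $q$. They alternate. If the entrance in the pair $n_i,n_{i+1}$ is good, then exactly one of $b(n_i)$, $b(n_{i+1})$ lies in $E$. So some $m$ in the same class, with $n_i\le m<n_{i+1}$, is counted by $\ch_q(E)$. Different pairs give different $m$, and each entrance belongs to at most two pairs. Summing over the $q$ classes, we get
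\[
\ch_q(Y)\le q+\ch_q(E)+2p\ch_p(O).
\]
It remains to apply \eqref{double}.
\end{proof}

\section{Counting sign changes}

To iterate Proposition~\ref{rolle} we need to reduce a polynomial inequality to lower sets, and to control the degrees of $E$ and $O$. We use two standard facts.

\emph{The Budan--Fourier theorem} \cite[Chapter 2]{BPR}. If $P\in\R[y]$ has degree $D$, then the number of sign changes in the sequence $P(y),P'(y),\dots,P^{(D)}(y)$, zeros omitted, is a nonincreasing function of $y\in\R$.

\emph{Quantifier elimination} \cite[Theorem 14.16]{BPR}. There is an absolute integer $c\ge1$ with the following property. If a subset of $\R^{l+1}$ or $\R^{l+2}$ is described by at most $H$ polynomials of degree at most $H$, where $H\ge2$, then its projection to $\R^l$ is described by at most $H^{c(l+1)}$ polynomials of degree at most $H^c$.

\begin{lemma}\label{lower}
Let $P\in\R[x_1,\dots,x_j]$ have degree at most $D$. On any finite set of points, $\{P>0\}$ agrees with a Boolean combination of $D$ lower sets, each described by $D+1$ polynomials of degree at most $D$.
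\end{lemma}

\begin{proof}
Replace $P$ by $P-\varepsilon+\varepsilon'y^D$, with $\varepsilon>0$ small and $\varepsilon'$ much smaller. This does not change the trace of $\{P>0\}$ on the finite set. We may thus assume that $P$ has no zero on that set, and that the coefficient $a\in\R$ of $y^D$ is nonzero.

Let $v(b,y)$ be the number of sign changes in $P,\partial_yP,\dots,\partial_y^DP$ at $(b,y)$. The sets $\{v\ge i\}$, $1\le i\le D$, are lower sets by the Budan--Fourier theorem. They determine $v$, and wherever $P\ne0$ it has the sign of $(-1)^va$.
\end{proof}

From now on $k$ and $d$ are fixed, and
\[
K=(2kd)^{2^k+1}\le(2d)^{k(2^k+1)}.
\]

We shall need a formula for the iterates of $\Phi$. Write $\Phi$ with the common denominator $B_1\cdots B_j$, homogenize to degree $kd$, and compose $i$ times. This gives polynomials $P_0,\dots,P_j$ of degree at most $(kd)^i$ such that
\begin{equation}\label{iterate}
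P_0(x)\ne0,\qquad \Phi^i(x)=\Big(\frac{P_1(x)}{P_0(x)},\dots,\frac{P_j(x)}{P_0(x)}\Big),
\end{equation}
whenever no $B_l$, $l\le j$, vanishes at $x,\dots,\Phi^{i-1}(x)$.

\begin{lemma}\label{degrees}
Let $Y$ be a lower set described by $D+1$ polynomials of degree at most $D$, and let $H=KD$. Then each of the sets $E$ and $O$ is described by at most $H^{ck}$ polynomials of degree at most $H^c$.
\end{lemma}

\begin{proof}
Let $Q$ have degree $e$. Where \eqref{iterate} holds, $Q\circ\Phi^i$ has the sign of the polynomial $P_0^{2e}Q(P_1/P_0,\dots,P_j/P_0)$, of degree at most $2e(kd)^i$. Apply this successively, for $i=0,\dots,q-1$, to the polynomials describing $\Omega$, and for $i=0$ and $i=q$ to those describing $Y$. We find that the set $\{x\in\Lambda\cap Y:\Phi^q(x)\notin Y\}$ is described by at most
\[
2^kk^2d+2(D+1)\le H
\]
polynomials of degree at most $2dD(kd)^{2^k}\le H$. The set $E$ is its projection.

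The set $O$ is the projection of a subset of $\R^{j+1}$ described by at most $2kd+2\le H$ polynomials of degree at most $4d\le H$. In both cases quantifier elimination gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{signs}]
Let $M_j(D)$ be the supremum of $\ch_{2^j}(\{P>0\})$ over all monotone systems of complexity $d$ in $\R^k$, all their finite admissible orbits, and all $P\in\R[x_1,\dots,x_j]$ of degree at most $D$. Clearly $M_0=0$. The sign of $P$ is determined by the sets $\{P>0\}$ and $\{-P>0\}$. So by \eqref{boole}, a set $X\subset\R^j$ described by $s$ polynomials of degree at most $D$ satisfies
\begin{equation}\label{sets}
\ch_{2^j}(X)\le2sM_j(D).
\end{equation}

Let $j\ge1$ and $H=KD$. By Lemma~\ref{degrees} and \eqref{sets}, both $\ch_p(E)$ and $\ch_p(O)$ are at most $2H^{ck}M_{j-1}(H^c)$. Lemma~\ref{lower} and Proposition~\ref{rolle} now give
\[
M_j(D)\le D\big(q+2(q+2)H^{ck}M_{j-1}(H^c)\big).
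\]
As $2(q+2)\le4q\le K$, it follows that
\[
1+M_j(D)\le H^{ck+1}\big(1+M_{j-1}(H^c)\big).
\]
In passing from level $j$ to level $j-1$, the number $H=KD$ is replaced by $KH^c\le H^{c+1}$. Therefore
\begin{equation}\label{M}
1+M_k(D)\le(KD)^{(ck+1)(c+1)^k}\le(2dD)^{C^k}.
\end{equation}
Together with \eqref{sets} this proves the theorem for finite orbits. The bound does not depend on the length of the orbit, so it also holds for infinite ones.
\end{proof}

\section{Proof of the Theorem}

In this section $q=2^k$. Let $Z\subset\C^k$ be defined by polynomials of degree at most $e$, and choose a basis $Q_i$ of their span. Then $Z\cap\R^k$ is the zero set of the nonnegative real polynomial $\sum|Q_i|^2$. Hence, along any admissible orbit,
\begin{equation}\label{variety}
\ch_q(Z\cap\R^k)\le M_k(2e).
\end{equation}

We use two facts on degrees \cite[Theorem 1 and Proposition 3]{He}. An irreducible variety $W\subset\C^k$ is the common zero set of polynomials of degree at most $\deg W$. For a polynomial $R$, the degrees of the components of $W\cap\{R=0\}$ add up to at most $\deg W\cdot\deg R$.

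The next argument is a descent on dimension of the kind used in \cite{NY,BGT14}. For general maps such descents lead to towers of exponentials, as in the bound of Novikov and Yakovenko \cite{NY} for the number of consecutive returns. Here \eqref{variety} prevents this.

\begin{proposition}\label{runs}
There is an integer $L\le(2dD)^{C^k}$, depending only on $k,d,D$, with the following property. Let $x(n)$ be an infinite orbit whose segment $x(0),\dots,x(qL)$ is admissible, and let $V$ be as in Theorem~\ref{main}. If $x(iq)\in V$ for $0\le i\le L$, then $x(iq)\in V$ for all $i\ge0$.
\end{proposition}

\begin{proof}
Put
\[
\Delta=(KD)^{2^k},\qquad T=1+\Delta M_k(2\Delta),\qquad L=2(2T)^k.
\]
By \eqref{M}, $L$ satisfies the stated bound for a larger $C$. Let $G=(P_1/P_0,\dots,P_k/P_0)$ be the expression \eqref{iterate} for $F^q$. The $P_l$ have degree at most $K$. The map $G$ is defined on $U=\{P_0\ne0\}\subset\C^k$, which contains the orbit, and $G(x(n))=x(n+q)$.

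A \emph{run} of length $\ell$ is a sequence of points $x(iq)$, where $i$ ranges over $\ell$ consecutive integers in $[0,L]$. We construct irreducible varieties $W_0,W_1,\dots$ such that
\[
\dim W_r=k-r,\qquad\deg W_r\le(KD)^{2^r-1},
\]
and $W_r$ contains a run of length $\ell\ge2(2T)^{k-r}$. We start from $W_0=\C^k$.

Suppose that $W=W_r$ is given. If $W\subset V$ and $G(W\cap U)\subset W$, then all later points $x(iq)$ lie in $W$, and the proof is finished.

Otherwise there is a polynomial $R$ of degree at most $KD\deg W$ which does not vanish identically on $W$, but vanishes on the run except perhaps at its last point. Indeed, if $W\not\subset V$, take for $R$ one of the equations of $V$. If instead $G(w)\notin W$ for some $w\in W\cap U$, choose $Q$ of degree at most $\deg W$ which vanishes on $W$ but not at $G(w)$, and take $R=P_0^{\deg Q}\,Q\circ G$.

Since $\ell\ge2$, the set $W\cap\{R=0\}$ is not empty, so $r<k$. Its components have dimension $k-r-1$, and their degrees add up to at most
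\[
KD(\deg W)^2\le(KD)^{2^{r+1}-1}\le\Delta.
\]
Thus there are at most $\Delta$ components, each defined by polynomials of degree at most $\Delta$. Remove the last point from the run. By \eqref{variety}, what remains splits into at most $T$ runs, along each of which membership in every component is constant. The longest has length at least $\ell/(2T)$ and lies in one component, which we take as $W_{r+1}$.

The construction cannot go beyond $r=k$, so the first alternative must occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{variety}, the return set is the union of at most $q+M_k(2D)$ maximal arithmetic progressions of difference $q$, finite or infinite. Apply Proposition~\ref{runs} to the orbit starting at the first term of such a progression. It shows that a progression with more than $L$ terms is infinite. Each residue class contains at most one infinite maximal progression. The finite ones contain altogether at most $L\,(q+M_k(2D))\le(2dD)^{C^k}$ points.
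\end{proof}

For part (c) of Corollary~\ref{classes} we must know that an integer orbit cannot move irregularly among the intervals of monotonicity. This rests on the classical divisibility properties of such orbits.

\begin{lemma}\label{integer}
Let $f\in\Z[t]$ with $2\le\deg f\le d$, let $a_0\in\Z$ and $a_{n+1}=f(a_n)$. Then $\N$ can be divided into $O(d^3)$ intervals with the following property. For each interval and each parity, the points $a_n$, with $n$ of this parity in this interval, lie in a set on which $f\circ f$ is monotone and which is described by at most four polynomials of degree at most $d$.
\end{lemma}

\begin{proof}
After an integer translation we may assume $a_0=0$. Put $e_n=a_{n+1}-a_n$. Since $s-t$ divides $f(s)-f(t)$, each $e_n$ divides $e_{n+1}$.

Along a cycle, $|e_n|$ is therefore constant and the $e_n$ add up to zero. Either they vanish or two consecutive ones are opposite, so the period is at most two. A single point is a set of the required kind. Hence the periodic part of the orbit, if there is one, can serve as one of the intervals, and so can any single index.

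Let $I$ be the initial interval of those $n$ for which $a_n$ is not periodic. From now on all indices are in $I$. The $a_n$ are distinct, $e_n\ne0$ and $e_{n+1}\ne-e_n$. Thus either $e_{n+1}=e_n$ or $|e_{n+1}|\ge2|e_n|$. Each value $e$ is taken at most $d$ times, because $f(t)-t-e$ has at most $d$ roots. Consequently
\[
|a_n|\le\sum_{i<n}|e_i|\le2d\,|e_n|.
\]

Fix $\tau\ge0$. If $|e_n|<\tau/(2d)$, then $|a_n|<\tau$. If $m<n$ and $|e_m|>2\tau$, then $a_n-a_m$ is a nonzero multiple of $e_m$, so $|a_m|$ and $|a_n|$ cannot both be at most $\tau$. Hence $|a_n|>\tau$ for all but at most one of the indices with $|e_n|>2\tau$. The remaining indices satisfy $\tau/(2d)\le|e_n|\le2\tau$, and there are at most $d(1+\log_24d)\le2d^2$ of them. As $|e_n|$ is nondecreasing, the sign of $|a_n|-\tau$ changes $O(d^2)$ times.

Take as thresholds $\tau$ the number $0$ and the absolute values of the real roots of $ff'$. There are at most $2d$ of them, and each equals $|a_n|$ at most twice. So $I$ divides into $O(d^3)$ single indices and intervals on which $\tau<|a_n|<\tau'$, for two consecutive thresholds $\tau<\tau'$ (we allow $\tau'=\infty$).

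On each of $I_+=(\tau,\tau')$ and $I_-=(-\tau',-\tau)$ the polynomial $f$ is monotone and has constant sign. Hence, within such an interval of indices, the sign of $a_{n+1}$ is a fixed function $\sigma$ of the sign of $a_n$. Every self-map of a two-element set satisfies $\sigma^3=\sigma$. Split off the first and the last index of the interval. For the others, the signs of $a_n$ and $a_{n+1}$ depend only on the parity of $n$. So the $a_n$ of one parity lie in a set $I'\cap f^{-1}(I'')$ with $I',I''\in\{I_+,I_-\}$, which has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
In case (a) take $\Omega_j=\{B_j\ne0\}$. In case (b) take $\Omega_j=[0,\infty)^j$. The orbit is then admissible and Theorem~\ref{main} applies.

In case (c), apply Lemma~\ref{integer} to each coordinate for which $f_j$ has degree at least two in $x_j$, and take the common refinement of the partitions. It has $O(kd^3)$ intervals. The $j$-th component of $F^2$ is $f_j\circ f_j$ for these coordinates, and has degree at most one in $x_j$ for the others. So, in each interval, the points of a given parity form an admissible orbit of a monotone system of complexity $4d^2$ with map $F^2$.

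Let $M_k$ and $L$ now refer to this complexity. By \eqref{variety}, the returns to $V$ of this piece of the orbit form at most $q+M_k(2D)$ progressions of difference $2q$. If one of them has more than $L$ terms, Proposition~\ref{runs} shows that all later times in its residue class are returns as well. Outside such infinite progressions there are therefore $O\big(kd^3L\,(q+M_k(2D))\big)$ returns, which is at most $(2dD)^{C^k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{itinerary}]
The condition is necessary because sign conditions define semialgebraic sets. Conversely, suppose that the signs of \eqref{test} have period $m$ for $n\ge n_0$.

By Thom's lemma \cite[Chapter 2]{BPR}, prescribing the signs of a real polynomial in one variable and of all its derivatives defines an interval, a point or the empty set. So, for fixed $b\in\R^{j-1}$, the set of $y$ at which all $\partial_j^iB_j$ and $\partial_j^iJ_j$ have the same signs as at a given point of the orbit is connected. On it $B_j\ne0$ and $\partial_jf_j=J_j/B_j^2$ has constant sign, so $f_j(b,\cdot)$ is monotone there.

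Fix $n_1\ge n_0$. Let $\Omega_j$ be the set of points of $\R^j$ whose $i$-th iterate under $(f_1,\dots,f_j)$, for each $0\le i<m$, is defined and gives the polynomials \eqref{test} of levels at most $j$ the same signs as $x(n_1+i)$. These sets are semialgebraic. On the fibres of $\Omega_j$, the $j$-th component of $F^m$ is a composition of monotone maps. Thus $F^m$, written as in \eqref{iterate}, is a monotone system of some complexity, and $x(n_1+mn)$, $n\ge0$, is an admissible orbit. Apply Theorem~\ref{signs} for $m$ consecutive values of $n_1$. Every semialgebraic return set is then eventually periodic with period $2^km$. This includes the return sets to subvarieties.
\end{proof}

\section{Concluding remarks and open problems}

\begin{remark}
Theorem~\ref{signs} holds, without an explicit bound, in any o-minimal expansion of the real field. Let $f_j$, $\Omega_j$ and $X$ be definable jointly with a parameter $\lambda$, and assume (ii). Then $\ch_{2^k}(X)$ is bounded independently of $\lambda$ and of the admissible orbit. Indeed, by cell decomposition \cite{vdD} a definable set at level $j$ is a Boolean combination of finitely many definable lower sets. The corresponding sets $E$ and $O$ are definable, so Proposition~\ref{rolle} reduces level $j$ to level $j-1$, and at level $0$ there are no changes. This applies, for instance, to orbits which stay close to a fixed point of a triangular real analytic diffeomorphism, whether or not it is linearizable.
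\end{remark}

\begin{remark}
The difference $2^k$ in Theorem~\ref{main} is optimal. The map with
\[
f_j=x_j+x_1\cdots x_{j-1}(1-2x_j)
\]
falls under Corollary~\ref{classes}(a), and acts on $\{0,1\}^k$ as a binary counter of period $2^k$. The number of exceptional returns can be as large as $\binom{D+k}{k}-1$, since a hypersurface of degree $D$ can be drawn through that many points of the Zariski dense orbit of $(1,\dots,1)$ under multiplication by $k$ distinct primes. None of the three hypotheses can be dropped. The map $x\mapsto2x^2-1$ (not monotone), the rotations of $\R^2$ (not triangular) and the maps $x\mapsto\zeta x$ of $\C$ (not real) have orbits of arbitrarily large period.
\end{remark}

Several questions are left open.
\begin{enumerate}
\item The exponent of $D$ in Theorem~\ref{main} lies between $k$ and $C^k$. For Pfaffian chains it is linear in the length of the chain \cite{Kh}. Is this also true here?
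\item Does the conjecture hold for the maps of Corollary~\ref{classes}(a) when the coefficients and the starting point are complex?
\item Does it hold for real triangular maps whose fibre maps are M\"obius transformations? Monotonicity fails when the orbit keeps passing the pole. This case contains Rubel's problem on the zeros of P-recursive sequences, for real recurrences of order two; see \cite{X23}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BGS} J. P. Bell, D. Ghioca, M. Satriano, \emph{Dynamical uniform bounds for fibers and a gap conjecture}, arXiv:1906.08683.

\bibitem{BGT10} J. P. Bell, D. Ghioca, T. J. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. 132 (2010), 1655--1675.

\bibitem{BGT14} J. P. Bell, D. Ghioca, T. J. Tucker, \emph{The dynamical Mordell--Lang problem}, arXiv:1401.6659.

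\bibitem{Bo} M. Boshernitzan, \emph{Discrete orders of infinity}, Amer. J. Math. 106 (1984), 1147--1198.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{GT} D. Ghioca, T. J. Tucker, \emph{Periodic points, linearizing maps, and the dynamical Mordell--Lang problem}, J. Number Theory 129 (2009), 1392--1403.

\bibitem{GX} D. Ghioca, J. Xie, \emph{The dynamical Mordell--Lang conjecture for skew-linear self-maps}, with an appendix by M. Wibmer, Int. Math. Res. Not. (2020).

\bibitem{He} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983), 239--277.

\bibitem{Hu} H. Hu, \emph{Dynamical Mordell--Lang conjecture for endomorphisms of $\mathbb G_m\times\mathbb A^1$}, arXiv:2612.50237.

\bibitem{Kh} A. G. Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.

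\bibitem{NY} D. Novikov, S. Yakovenko, \emph{Trajectories of polynomial vector fields and ascending chains of polynomial ideals}, Ann. Inst. Fourier 49 (1999), 563--609.

\bibitem{OS} A. Ostafe, M. Sha, \emph{On the quantitative dynamical Mordell--Lang conjecture}, arXiv:1501.02543.

\bibitem{Sc} T. Scanlon, \emph{A Euclidean Skolem--Mahler--Lech--Chabauty method}, arXiv:1010.0482.

\bibitem{Sch} W. M. Schmidt, \emph{The zero multiplicity of linear recurrence sequences}, Acta Math. 182 (1999), 243--282.

\bibitem{X17} J. Xie, \emph{The dynamical Mordell--Lang conjecture for polynomial endomorphisms of the affine plane}, Ast\'erisque 394 (2017).

\bibitem{X23} J. Xie, \emph{Around the dynamical Mordell--Lang conjecture}, arXiv:2307.05885.

\bibitem{XYZ} J. Xie, S. Yang, A. Zheng, \emph{Dynamical Mordell--Lang conjecture for split self-maps of affine curve times projective curve}, arXiv:2602.08608.

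\bibitem{YZ} S. Yang, A. Zheng, \emph{Local height arguments toward the dynamical Mordell--Lang conjecture}, arXiv:2605.11676.

\bibitem{Zh} Y. Zhang, \emph{On dynamical Mordell--Lang conjecture for split map}, arXiv:2609.07419.

\end{thebibliography}

\end{document}
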